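\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\title{Non-coherent commutative rings with $\silp R=\spli R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
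\begin{abstract}
We prove the Gedrich--Gruenberg equality $\silp R=\spli R$ for commutative rings which are Noetherian modulo a T-nilpotent ideal, which satisfy $\silp R\le1$, or which are $\aleph_m$-coherent for some $m<\omega$.
The last two cases come from a theorem on the injective dimension of direct sums that also holds over noncommutative rings.
\end{abstract}
\maketitle

\section{Introduction}

All rings have an identity, and modules are left modules unless another side is specified.
We write $F^{(\kappa)}$ for a direct sum of $\kappa$ copies of $F$, and $F^+=\Hom_\Z(F,\Q/\Z)$.
Between complexes, $\Ext^i(W,Y)$ denotes the morphisms $W\to Y[i]$ in the derived category.

Gedrich and Gruenberg \cite{GG} attached two numbers to a ring $R$:
\[
\silp R=\sup\{\id P: P\text{ projective}\},\qquad
\spli R=\sup\{\pd E: E\text{ injective}\}.
\]
They showed that these agree when both are finite, and asked whether one can be finite without the other.
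Both are finite exactly when every module has finite Gorenstein projective dimension \cite[Theorem~4.1]{Emm12}.
The question is therefore whether one of the two conditions already makes a ring Gorenstein.
For noncommutative rings it does not: Chen and Ding \cite{CD} constructed a ring with $\silp=1$ and $\spli=\infty$; see also Shaul \cite{Shaul}.

For commutative rings, finiteness of $\spli R$ forces equality \cite[Corollary~24]{DE}, while the converse is open.
It was proved by Jensen for Noetherian rings \cite[5.9]{Jensen72} and by Emmanouil for $\aleph_0$-Noetherian rings and integral group rings \cite{Emm10}.
It also holds for coherent rings, and it passes from a commutative ring to its group rings; see Zhang and Dai \cite{ZD}.

Let $X$ be a projective resolution.
Finiteness of $\silp R$ says that $\Hom_R(X,P)$ is exact in high degrees for projective $P$.
What one needs is that $E\otimes_RX$ is exact in high degrees for injective $E$.
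The same passage from $\Hom$ to $\otimes$ would show that Gorenstein projective modules are Gorenstein flat.
C.~Zhang \cite{Zhang} recently proved that it fails for general complexes, already over a commutative coherent algebra of dimension $\aleph_\omega$.
We show that it can nevertheless be carried out for resolutions in three situations.
The first two place no bound on the size of the ring or of its syzygies.

Call $R$ \emph{(left) $\aleph_m$-coherent} if the kernel of each map between finitely generated free modules has at most $\aleph_m$ generators.

\begin{theorem}[Main theorem]\label{thm:main}
A commutative ring $R$ satisfies $\silp R=\spli R$ under each of the following hypotheses.
\begin{enumerate}
\item[(a)] $\Spec R$ is a Noetherian space and every nonzero module has an associated prime.
\item[(b)] $\silp R\le1$; or $R$ is a domain and $\silp R\le2$.
\item[(c)] $R$ is $\aleph_m$-coherent for some $m<\omega$.
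\end{enumerate}
Moreover, if $\Spec R$ is Noetherian and the equality holds for every $R_\p$, then it holds for $R$.
If it holds for all total rings of fractions, then it holds for all commutative rings.
\end{theorem}

Hypothesis (a) holds when $R/\mathfrak n$ is Noetherian for a T-nilpotent ideal $\mathfrak n$, since every nonzero module then has a nonzero submodule killed by $\mathfrak n$.
This includes the trivial extension of a Noetherian ring by an arbitrary module.
Hypothesis (c) holds for every commutative algebra with fewer than $\aleph_\omega$ generators over a Noetherian ring.

Parts (b) and (c) are deduced from the following result.
Its analogue for $n=0$ over an arbitrary ring belongs to the classical theory of $\Sigma$-injective modules, which began with Faith \cite{Faith}.

\begin{theorem}\label{thm:module}
Let $R$ be any ring and $F$ a module with $\id F^{(\kappa)}\le n$ for all $\kappa$.
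If $n=1$, or if $R$ is left $\aleph_m$-coherent for some $m<\omega$, then $\fd F^+\le n$.
In particular, if $\silp R\le 1$ and $\silp R^{\mathrm{op}}\le1$, then $\silp=\spli$ for both $R$ and $R^{\mathrm{op}}$.
\end{theorem}

Thus the example of Chen and Ding has no two-sided counterpart in dimension one.
We do not settle the problem for all commutative rings; the remaining case is described at the end.
All proofs are in ZFC.

\section{Proof of the main theorem}

We begin with two elementary lemmas.
The first is Eklof's lemma in the form we need.

\begin{lemma}\label{lem:tower}
Let $(C_\alpha)_{\alpha\le\lambda}$ be an inverse system of cochain complexes, with each $C_{\alpha+1}\to C_\alpha$ surjective and $C_\delta=\varprojlim_{\alpha<\delta}C_\alpha$ at limit ordinals.
If $H^i$ vanishes on $C_0$ and on all kernels of the maps $C_{\alpha+1}\to C_\alpha$, then $H^i(C_\lambda)=0$.
\end{lemma}

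\begin{proof}
Given a cocycle of degree $i$, construct compatible primitives of its images by recursion.
At a successor step, lift the previous primitive and correct it by an element of the kernel.
\end{proof}

\begin{lemma}\label{lem:basic}
Suppose $n=\silp R$ is finite.
\begin{enumerate}
\item A module of finite flat dimension has projective and injective dimension at most $n$.
\item If all injective modules have finite flat dimension, then $\spli R=n$.
\item If $R$ is commutative and $S$ is a multiplicative set, then $\silp R_S\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M\neq0$ has finite projective dimension $d$, then $\Ext^d(M,P)\ne0$ for some projective $P$, so $d\le n$.
When the finite projective dimensions are bounded, every flat module has finite projective dimension \cite[Proposition~6]{Jensen70}.
A finite projective resolution then bounds the injective dimension by $n$.
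This proves (1), and (2) follows because finite $\silp$ and finite $\spli$ agree.
For (3), free $R_S$-modules are flat over $R$, and $\Ext_{R_S}=\Ext_R$ on $R_S$-modules.
\end{proof}

The next three statements concern commutative rings and lead to part (a).

\begin{lemma}\label{lem:loc}
Let $R$ be commutative with $n=\silp R<\infty$, and let $S$ be a multiplicative set.
Let $W$ be a bounded complex of finite injective dimension such that the cone of $s:W\to W$ has finite flat dimension for every $s\in S$.
Then $W_S$ has finite injective dimension over $R_S$.
If $W_S$ has finite flat dimension, so does $W$.
\end{lemma}

\begin{proof}
Let $Y$ be a bounded complex of finite flat dimension with no homology above homological degree $h$.
The $h$-th cokernel of a projective resolution of $Y$ has finite flat dimension, hence flat dimension at most $n$ by Lemma~\ref{lem:basic}.
So $\Tor_i(-,Y)=0$ for $i>h+n$.

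The cone of $W\to W_S$ is a filtered colimit of the cones of the maps $s$, and these all lie in the same interval of degrees.
By the uniform bound just obtained, it has finite flat dimension.
By Lemma~\ref{lem:basic} it also has finite injective dimension.
Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:local}
Let $(R,\mathfrak m,k)$ be a commutative local ring with $\silp R<\infty$, and let $\mathbf x$ be a finite sequence in $\mathfrak m$.
Call a module torsion if each of its elements is killed by a power of $(\mathbf x)$, and assume that nonzero torsion modules have nonzero socle.
Then every bounded complex with torsion cohomology and finite injective dimension has finite flat dimension.
\end{lemma}

\begin{proof}
Call a bounded complex with torsion cohomology a torsion complex.
If $H^j(W)$ is the lowest nonzero cohomology of a torsion complex $W$, then the lowest nonzero $\Ext^i(k,W)$ is $\Ext^j(k,W)=\operatorname{soc}H^j(W)$.
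Torsion modules are filtered by copies of $k$.
Lemma~\ref{lem:tower}, applied to maps into an injective resolution, therefore gives the following for every bounded complex $Y$.
\begin{itemize}
\item[$(*)$] If $\Ext^i(k,Y)=0$ for $i>t$, and $W$ is a torsion complex with cohomology in degrees $\ge j$, then $\Ext^i(W,Y)=0$ for $i>t-j$.
\end{itemize}

Let $K$ be the Koszul complex on $\mathbf x$, placed in cohomological degrees $\le0$.
Put $K^*=\Hom_R(K,R)$, and let $g$ be the lowest degree in which $K^*$ has cohomology.
We claim that $\Ext^i(k,P)$ is nonzero exactly for $i=g$, for every free module $P\ne0$.

The complex $\RHom(k,K^*\otimes P)\simeq\RHom(k\otimes K,P)$ is a finite sum of shifts $\RHom(k,P)[-i]$ with $i\ge0$, and $i=0$ occurs.
So the lowest nonzero degree is $g$.
Let $t$ be the highest one, which exists because $\id P<\infty$.
An embedding $k\subseteq H^g(K^*)$ gives a triangle $k[-g]\to K^*\to C$ in which $C$ has cohomology in degrees $\ge g$.
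By $(*)$, the map
\[
H^{t-g}(K\otimes P)=\Ext^{t-g}(K^*,P)\longrightarrow\Ext^t(k,P)
\]
is surjective.
Hence $t\le g$, as claimed.

Let $\check C=[R\to\bigoplus_iR_{x_i}\to\cdots]$ be the \v Cech complex on $\mathbf x$.
Then $\check C\otimes P$ is a torsion complex of finite flat dimension, and $\RHom(k,\check C\otimes P)\simeq\RHom(k,P)$.

Now let $W$ be a nonzero torsion complex of finite injective dimension.
Let $j\le t$ be the lowest and highest degrees in which $\Ext^*(k,W)$ is nonzero.
We use induction on $t-j$.
Put $V=\operatorname{soc}H^j(W)$ and $D=(\check C\otimes P)[g-j]$, so that $\Ext^*(k,D)$ is concentrated in degree $j$.
Choose $P$ of such large rank that $V$ embeds in $\Ext^j(k,D)$.
This embedding defines a map $V[-j]\to D$.
The cone of $V[-j]\to W$ has cohomology in degrees $\ge j$, so by $(*)$ our map extends to $u:W\to D$.

The map $u$ is injective on $\Ext^j(k,-)$.
Its cone $C$ is a torsion complex of finite injective dimension, with
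\[
\Ext^i(k,C)=0\quad(i<j),\qquad \Ext^i(k,C)\cong\Ext^{i+1}(k,W)\quad(i>j).
\]
If $t=j$, then $\Ext^1(C,W)=0$ by $(*)$, so $W$ is a direct summand of $D$.
If $t>j$, then $C$ has finite flat dimension by induction, and hence so does $W$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Let $R$ be commutative with Noetherian spectrum and $\silp R<\infty$.
Suppose that every nonzero module has an associated prime, or that $\spli R_\p<\infty$ for all primes $\p$.
Then $\spli R=\silp R$.
\end{proposition}

\begin{proof}
Fix an injective module $E$.
We show that $W=K(\mathbf x)\otimes E$ has finite flat dimension for every finite sequence $\mathbf x$, where $K(\mathbf x)$ is the Koszul complex.
The empty sequence then gives the result by Lemma~\ref{lem:basic}.

Take a counterexample with $V(\mathbf x)$ minimal.
This set is nonempty, since otherwise $K(\mathbf x)$ is contractible.
Let $\p$ be a minimal prime over $(\mathbf x)$.
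For $s\notin\p$ we have $V(\mathbf x,s)\subsetneq V(\mathbf x)$, so the cone $K(\mathbf x,s)\otimes E$ of $s:W\to W$ has finite flat dimension.
By Lemma~\ref{lem:loc}, $W_\p$ has finite injective dimension, and it is enough to show that it has finite flat dimension.

This is clear if $\spli R_\p<\infty$.
Under the other hypothesis, a nonzero $(\mathbf x)$-torsion $R_\p$-module has an associated prime between $(\mathbf x)$ and $\p$.
That prime is $\p$, so the module has nonzero socle over $R_\p$.
Now Lemma~\ref{lem:local} applies.
\end{proof}

We turn to the case $n=1$ of Theorem~\ref{thm:module}.
Finitely generated submodules of a free module may have arbitrarily many relations.
We therefore deconstruct the poset of finite generating sets instead of the module itself.

Fix a set $B$.
A \emph{diagram} is a contravariant functor from the poset of finite subsets of $B$ to abelian groups.
Diagrams are modules over the incidence ring of this poset with an identity adjoined.
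They form a subcategory closed under submodules, quotients, extensions and direct limits, and the representable diagrams are finitely generated projective.
Let $\mathcal B$ be a class of diagrams closed under direct sums.
Put $\mathcal C=\{M:\Ext^1(M,\mathcal B)=0\}$, and let $\mathcal S$ represent the countably presented members of $\mathcal C$.
We use the following published results.
\begin{itemize}
\item \emph{Eklof} \cite[Lemma~6.2]{GT}. Every $\mathcal S$-filtered module lies in $\mathcal C$.
\item \emph{Hill} \cite[Theorem~7.10]{GT}. An $\mathcal S$-filtered module $M$ has a family $\mathcal H$ of submodules, closed under sums, such that $M/N$ is $\mathcal S$-filtered for $N\in\mathcal H$, and every countable subset of $M$ lies in a countably generated member of $\mathcal H$.
\item \emph{Shelah} \cite[Theorem~7.29]{GT}. Let the least number of generators of $M$ be a singular cardinal $\lambda$. Suppose that for each regular uncountable $\kappa<\lambda$ there is a family of $\mathcal S$-filtered submodules with fewer than $\kappa$ generators, closed under unions of chains of length $<\kappa$, such that every subset of size $<\kappa$ lies in a member. Then $M$ is $\mathcal S$-filtered.
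\item \emph{Jensen} \cite[Th\'eor\`eme~4.2]{Jensen72}. For any direct system of modules, $\varprojlim^1\Hom(M_i,N)$ embeds in $\Ext^1(\varinjlim M_i,N)$.
\end{itemize}

A \emph{closure function} on $B'\subseteq B$ assigns a countable set $\gamma(s)\subseteq B'$ to each finite $s\subseteq B'$.
A set $S\subseteq B'$ is \emph{closed} if $\gamma(s)\subseteq S$ for all finite $s\subseteq S$.
A family $\mathcal D$ of finite sets is \emph{convex} if it contains every set lying between two of its members.
Such a family defines a diagram $M=\Z[\mathcal D]$, with value $\Z$ on $\mathcal D$, value $0$ elsewhere, and identity maps between the copies of $\Z$.
Let $M_S$ be the subdiagram given by the members of $\mathcal D$ contained in $S$.
It has a presentation with at most $|S|+\aleph_0$ generators and relations.

\begin{lemma}\label{lem:dec}
Let $\mathcal D$ be a convex family of finite subsets of $B'\subseteq B$, and $M=\Z[\mathcal D]$.
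Suppose that, for some closure function on $B'$, one has $M_S\in\mathcal C$ for all closed $S$.
Then $M$ is $\mathcal S$-filtered.
Moreover, for a suitable closure function, $M/M_S\in\mathcal C$ for all closed $S$.
\end{lemma}

\begin{proof}
The first assertion implies the second.
Indeed, for finite $s$ choose a countably generated $N_s\in\mathcal H$ and a countable set $\gamma(s)$ with $M_s\subseteq N_s\subseteq M_{\gamma(s)}$.
If $S$ is closed for $\gamma$, then $M_S=\sum_{s\subseteq S}N_s\in\mathcal H$.

We prove the first assertion by induction on $\lambda=|B'|$.
The set $B'$ is closed, so $M\in\mathcal C$, and the countable case is clear.
We may assume that $M\neq M_S$ whenever $S$ is closed and $|S|<\lambda$; then $M$ needs $\lambda$ generators.
If $\lambda$ is singular, apply Shelah's theorem to the submodules $M_S$ with $S$ closed and $|S|<\kappa$.
They are $\mathcal S$-filtered by induction.
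They are closed under unions of chains of length $<\kappa$, as one sees by representing each of them by the least closed set that gives it.

Let $\lambda$ be regular and uncountable.
Write $B'$ as the union of a continuous chain of closed sets $S_\alpha$, $\alpha<\lambda$, of size $<\lambda$.
Put $M_\alpha=M_{S_\alpha}$ and $M_\lambda=M$.
Call $\alpha$ \emph{bad} if some map $f_\alpha:M_\alpha\to N_\alpha\in\mathcal B$ fails to extend to some $M_\beta$ with $\alpha<\beta<\lambda$.
After passing to a closed unbounded subchain, we may assume that $\beta=\alpha+1$ works.
For the other $\alpha$ put $N_\alpha=0$ and $f_\alpha=0$.
Write $N_{<\delta}=\bigoplus_{\alpha<\delta}N_\alpha$.

We construct maps $h_{\alpha\delta}:M_\alpha\to N_{<\delta}$, for $\alpha<\delta\le\lambda$, with
\[
h_{\alpha,\alpha+1}=f_\alpha,\qquad
h_{\alpha\delta}=h_{\alpha\beta}+h_{\beta\delta}|_{M_\alpha}\quad(\alpha<\beta<\delta).
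\]
At a successor $\delta$ these formulas define the new maps.
At a limit $\delta$, the maps already constructed form a $1$-cocycle of the inverse system $(\Hom(M_\alpha,N_{<\delta}))_{\alpha<\delta}$.
It is a coboundary, by Jensen's embedding and $M_\delta\in\mathcal C$.
This provides the maps $h_{\alpha\delta}$.

There is a closed unbounded set of limit ordinals $\beta$ such that $h_{\alpha\lambda}(M_\alpha)\subseteq N_{<\beta}$ for all $\alpha<\beta$.
For such $\beta$, the restriction $h_{\beta\lambda}|_{M_\alpha}=h_{\alpha\lambda}-h_{\alpha\beta}$ takes values in $N_{<\beta}$ for all $\alpha<\beta$.
So $h_{\beta\lambda}$ has zero component in $N_\beta$.
Taking that component in $h_{\beta\lambda}=f_\beta+h_{\beta+1,\lambda}|_{M_\beta}$ shows that $f_\beta$ extends to $M_{\beta+1}$.
Thus $\beta$ is not bad.
Passing to a subchain again, we may assume that no ordinal is bad.

By induction $M_0$ is $\mathcal S$-filtered, and it remains to treat $M_{\alpha+1}/M_\alpha$.
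This is the diagram of the convex family $\{s\in\mathcal D:s\subseteq S_{\alpha+1},\ s\not\subseteq S_\alpha\}$.
Its subdiagram at $S\subseteq S_{\alpha+1}$ is $M_S/M_{S\cap S_\alpha}$.
The second assertion, applied to $M_\alpha$, supplies a closure function on $S_\alpha$.
Combine it with the original one to get a closure function on $S_{\alpha+1}$, and let $S$ be closed for it.
A map from $M_{S\cap S_\alpha}$ to a member of $\mathcal B$ extends to $M_\alpha$, then to $M_{\alpha+1}$, and hence to $M_S$.
Since $M_S\in\mathcal C$, we get $M_S/M_{S\cap S_\alpha}\in\mathcal C$.
The induction hypothesis now applies to $M_{\alpha+1}/M_\alpha$.
\end{proof}

\begin{lemma}\label{lem:ML}
Let $R$ be any ring, and suppose $\id F^{(\kappa)}\le1$ for all $\kappa$.
Let $Z$ be a submodule of a free module, and write $Z_S$ for the submodule generated by $S\subseteq Z$.
\begin{enumerate}
\item Each finite $s\subseteq Z$ lies in a finite $s'\subseteq Z$ such that every map $Z_{s'}\to F$ agrees on $s$ with a map $Z\to F$.
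\item If $Z$ is finitely generated, there is an epimorphism $C\to Z$, with $C$ finitely presented, through which every map $C\to F$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Every submodule $Z'$ of a free module satisfies $\Ext^1_R(Z',F^{(\kappa)})=0$.
Take $B=Z$, and let $\mathcal B$ consist of the direct sums of copies of the diagram $H(s)=\Hom_R(Z_s,F)$.
Let $M$ be the constant diagram $\Z$.
Then $M_S$ is the direct limit of the diagrams represented by the finite subsets of $S$, so
\begin{gather*}
\Hom(M_S,H^{(\kappa)})=\Hom_R(Z_S,F^{(\kappa)}),\\
\Ext^1(M_S,H^{(\kappa)})={\varprojlim_{s\subseteq S}}^1\Hom_R(Z_s,F^{(\kappa)})\subseteq\Ext^1_R(Z_S,F^{(\kappa)})=0.
\end{gather*}
By Lemma~\ref{lem:dec}, there is a closure function on $Z$ such that every map $Z_S\to F^{(\kappa)}$ with $S$ closed extends to $Z$.

(1) Choose a countable closed set $S\supseteq s$ and exhaust it by finite sets $s=s_0\subseteq s_1\subseteq\cdots$.
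The tower $\Hom_R(Z_{s_j},F)^{(\omega)}$ has vanishing $\varprojlim^1$.
By \cite[Corollary~6]{Emm96}, this means that the tower $\Hom_R(Z_{s_j},F)$ satisfies the Mittag-Leffler condition.
Hence, for large $j$, every map $Z_{s_j}\to F$ agrees on $s$ with a map $Z_S\to F$.
The latter extends to $Z$.

(2) Write $Z=P/Y$ with $P$ finitely generated and free.
Every map $Y\to F^{(\omega)}$ extends to $P$, so only finitely many of its components are nonzero.
We claim that there is a finite set $s\subseteq Y$ such that no nonzero map $Y\to F$ vanishes on $s$.
Then $C=P/Y_s$ has the required property.

Otherwise, choose finite sets $s_0\subseteq s_1\subseteq\cdots$ in $Y$ and maps $f_j:Y\to F$ vanishing on $s_j$ but not on $s_{j+1}$.
The first paragraph gives a closure function on $Y$, and by bookkeeping we arrange that $S=\bigcup_js_j$ is closed.
Then $(f_j)_j$ defines a map $Y_S\to F^{(\omega)}$ whose components are all nonzero.
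It extends to $Y$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
If $\id F^{(\kappa)}\le1$ for all $\kappa$, then $\fd F^+\le1$.
\end{proposition}

\begin{proof}
It suffices to show $\Tor_1(F^+,N)=0$ for every finitely generated left ideal $N$.
Write $N=P/Z$ with $P$ free of finite rank, and let $\xi=\sum_i\chi_i\otimes z_i$ lie in the kernel of $F^+\otimes Z\to F^+\otimes P$.
Then $\sum_i\chi_i(f(z_i))=0$ for every $f:P\to F$.
Since $\Ext^1(N,F)=0$, the same holds for every $f:Z\to F$.
By Lemma~\ref{lem:ML}(1), it holds for every $f:Z_{s'}\to F$, for a suitable finite set $s'$ containing the $z_i$.

Choose $C\to Z_{s'}$ as in Lemma~\ref{lem:ML}(2), and lift each $z_i$ to $c_i\in C$.
Then $\sum_i\chi_i\otimes c_i$ has zero image under $F^+\otimes C\to\Hom_R(C,F)^+$.
This map is bijective because $C$ is finitely presented.
Hence $\sum_i\chi_i\otimes c_i=0$, and so $\xi=0$.
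\end{proof}

For the $\aleph_m$-coherent case we use an auxiliary complex.
Let $L$ be an ordered set, and let $A=(A_t)$ be a family of modules indexed by a set of finite sets $t$.
Put
\[
C^p(L;A)=\prod_{s\subseteq L,\ |s|=p}\ \ \bigoplus_{t\cap s=\emptyset}A_t\qquad(p\ge0).
\]
On the $t$-components, the differential is that of the augmented cochain complex of the simplex with vertex set $L\setminus t$.
Up to isomorphism, the order on $L$ is irrelevant.
Three properties are immediate.
\begin{enumerate}
\item[(C1)] If some $v\in L$ lies in none of the sets $t$, then $C(L;A)$ is contractible.
\item[(C2)] For $v\notin L$, the restriction $C(L\cup\{v\};A)\to C(L;A)$ is degreewise split surjective. Its kernel is isomorphic to $C(L;(A_t)_{v\notin t})[-1]$.
\item[(C3)] If $L$ is finite, $C(L;A)$ is homotopy equivalent to $\bigoplus_{t\supseteq L}A_t$ in degree $0$.
\end{enumerate}
Below, a set of cardinality $\aleph_{-1}$ means a finite set.

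\begin{lemma}\label{lem:upper}
Let $X$ be a complex of free modules in homological degrees $\ge0$, with $H^j\Hom(X,F^{(\kappa)})=0$ for all $j>n$ and all $\kappa$.
Suppose that each $A_t$ is a direct sum of copies of $F$, and that $|L|\le\aleph_m$ with $m\ge-1$.
Then $\Hom(X,C(L;A))$ has no cohomology in degrees $>n+m+1$.
\end{lemma}

\begin{proof}
For $m=-1$ use (C3).
For $m\ge0$, identify $L$ with an ordinal at most $\omega_m$ and restrict to its initial segments.
By (C2) and induction on $m$, the successive kernels have no cohomology in degrees $>n+m+1$.
Apply Lemma~\ref{lem:tower}.
\end{proof}

Taking $R=X=F=\Z$ shows that $C(L;A)$ has no cohomology above degree $m+1$ when the $A_t$ are free abelian groups.

\begin{lemma}\label{lem:lower}
Let $|L|=\aleph_m$ with $m\ge-1$, and let $t$ range over the finite subsets of $L$.
Choose nonzero elements $a_t\in\Q/\Z$.
Then there are a set $U$ and a cocycle $c\in C^{m+1}(L;\Z^{(U)})$ such that the cocycle $ac\in C^{m+1}(L;(\Q/\Z)^{(U)})$, obtained by multiplying each $t$-component by $a_t$, is not a coboundary.
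\end{lemma}

\begin{proof}
For $m=-1$, let $U$ be a point and $c$ the generator of the component $t=L$ in degree $0$.

Let $m\ge0$ and $L=\omega_m$.
For each $\alpha<\omega_m$ of cardinality $\aleph_{m-1}$, induction gives a set $U_\alpha$ and a cocycle $c_\alpha\in C^m(\alpha;\Z^{(U_\alpha)})$ involving only sets $t\subseteq\alpha$.
By (C2), regard $c_\alpha$ as a cocycle of degree $m+1$ on $\alpha+1$ which restricts to zero on $\alpha$.
For the other $\alpha$ put $U_\alpha=\emptyset$ and $c_\alpha=0$.
Write $U_{<\alpha}=\coprod_{\beta<\alpha}U_\beta$ and $U=U_{<\omega_m}$.

Construct $c$ recursively, so that its restriction to $\alpha$ has coefficients in $\Z^{(U_{<\alpha})}$.
To pass from $\alpha$ to $\alpha+1$, first extend the cocycle with these same coefficients.
This is possible: by (C2) the obstruction lies in $H^{m+1}$ of a complex $C(\alpha;A)$ with free coefficients, which vanishes by Lemma~\ref{lem:upper}.
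Then add $c_\alpha$.
At limit stages take the union.

Suppose that $ac=db$.
Each value $b(s)$ has finite support.
So there is an $\alpha$ of cardinality $\aleph_{m-1}$ such that $b(s)$ has no $U_\alpha$-component for any $m$-element set $s\subseteq\alpha$.
Indeed, for $m=0$ only $s=\emptyset$ occurs, and for $m\ge1$ a closed unbounded set of ordinals has this property.
Restrict to $\alpha+1$, and keep only the $U_\alpha$-components with $t\subseteq\alpha$.
What remains of $b$ lies in the kernel described in (C2), and its coboundary is $ac_\alpha$.
This contradicts the choice of $c_\alpha$.
\end{proof}

\begin{proposition}\label{prop:aleph}
Let $X$ be a complex of free modules of rank at most $\aleph_m$, in homological degrees $\ge0$, where $0\le m<\omega$.
If $H^j\Hom(X,F^{(\kappa)})=0$ for all $j>n$ and all $\kappa$, then $H_q(F^+\otimes X)=0$ for all $q>n$.
\end{proposition}

\begin{proof}
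Fix bases.
Call a subcomplex \emph{finite} if it is spanned by finitely many basis elements.
Every basis element lies in a least finite subcomplex.
For finite $X'$ one has $F^+\otimes X'\cong\Hom(X',F)^+$.

Suppose $H_q(F^+\otimes X)\ne0$.
Represent a nonzero class on a finite subcomplex $X'$, as a chain map $\varphi:\Hom(X',F)\to(\Q/\Z)[-q]$.
The class is nonzero on every finite $X''\supseteq X'$.
So each such $X''$ carries a $q$-cocycle $z$ with values in $F$ such that $\varphi(z|_{X'})\ne0$.

Label the basis elements outside $X'$ by distinct elements of $L=\omega_m$.
For a basis element $e$, let $\ell(e)\subseteq L$ be the finite set of labels in the least finite subcomplex containing $e$.
For finite $t\subseteq L$, the elements $e$ with $\ell(e)\subseteq t$ span a finite subcomplex containing $X'$.
Choose a $q$-cocycle $z_t$ on it with $a_t=\varphi(z_t|_{X'})\ne0$.
Let $U$ and $c$ be given by Lemma~\ref{lem:lower}.

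Put $T=\Hom(X,C(L;F^{(U)}))$.
Let $T'\subseteq T$ be the subcomplex of cochains whose value at each $e$ involves only sets $t\not\supseteq\ell(e)$.
For fixed $e$, sort these sets by the least element of $\ell(e)\setminus t$.
By (C1), the corresponding part of $C(L;F^{(U)})$ is a finite sum of contractible complexes.
Now filter $T'$ by the degree of $e$.
The filtration is finite in each total degree, so $T'$ is acyclic.
By Lemma~\ref{lem:upper}, $T/T'$ has no cohomology in degrees $>n+m+1$.

Define an element $y$ of degree $q+m+1$ in $T/T'$ by
\[
y(e)(s)_t=z_t(e)\otimes c(s)_t\qquad(\deg e=q,\ |s|=m+1,\ t\supseteq\ell(e)),
\]
with all other components zero.
It is a cocycle because $c$ and the $z_t$ are.
Since $\ell(e)=\emptyset$ for $e\in X'$, restricting to $X'$ and applying $\varphi$ gives, up to signs, a chain map $T/T'\to C(L;(\Q/\Z)^{(U)})[-q]$.
It sends $y$ to $ac$, so $y$ is not a coboundary.
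Therefore $q\le n$.
\end{proof}

The size restriction in Proposition~\ref{prop:aleph} cannot be dropped.
The resolution of the trivial module used in \cite{Zhang}, suitably shifted, is a counterexample of rank $\aleph_\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:module}]
The case $n=1$ is Proposition~\ref{prop:one}.
Let $R$ be left $\aleph_m$-coherent.
The kernel of a map from a free module of rank at most $\aleph_m$ to a free module is a union of at most $\aleph_m$ kernels of maps between finitely generated free modules.
Hence every finitely presented module $M$ has a resolution by free modules of rank at most $\aleph_m$.
Proposition~\ref{prop:aleph} gives $\Tor_{n+1}(F^+,M)=0$, so $\fd F^+\le n$.

Every injective right module is a direct summand of $F^+$ for some free left module $F$.
So if $\silp R\le 1$, all injective right modules have finite flat dimension.
If also $\silp R^{\mathrm{op}}\le1$, Lemma~\ref{lem:basic} gives $\spli R^{\mathrm{op}}=\silp R^{\mathrm{op}}$.
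The other side is symmetric.
\end{proof}

\begin{proof}[Proof of the main theorem]
By \cite[Corollary~24]{DE}, finiteness of $\spli R$ implies the equality.
So we may assume that $n=\silp R$ is finite.

Part (a) and the assertion about localizations at primes follow from Proposition~\ref{prop:spectrum} and Lemma~\ref{lem:basic}(3).
If $n\le1$, or in case (c), apply Theorem~\ref{thm:module} to free modules.
It shows that injective modules have finite flat dimension, and Lemma~\ref{lem:basic}(2) gives the equality.

Let $S$ be the set of non-zero-divisors, and let $x\in S$ be a non-unit.
For free $P$ and any $R/xR$-module $N$, Rees's isomorphism
\[
\Ext^i_{R/xR}(N,P/xP)\cong\Ext^{i+1}_R(N,P)
\]
shows that $\silp(R/xR)\le n-1$.
If $E$ is injective, then $x:E\to E$ is surjective and its kernel is injective over $R/xR$.
When $\spli(R/xR)$ is finite, this kernel has finite flat dimension over $R/xR$, and hence over $R$.
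By Lemmas~\ref{lem:loc} and~\ref{lem:basic}, the equality therefore holds for $R$ once it holds for $R_S$ and for all the rings $R/xR$.

For a domain with $n\le2$, the ring $R_S$ is a field and $\silp(R/xR)\le1$.
This completes (b).
Finally, induction on $n$ reduces the general case to total rings of fractions.
\end{proof}

\section*{Acknowledgements and the remaining case}

The regular step in Lemma~\ref{lem:dec} adapts an argument of Eklof and Fuchs \cite{EF}.
Its combination with singular compactness follows \v S\v tov\'i\v cek and Trlifaj \cite{ST}, and \v Saroch and \v S\v tov\'i\v cek \cite{SS}.
Lemmas~\ref{lem:upper} and~\ref{lem:lower} are variants of the computation of the cohomological dimension of directed sets due to Goblot, Osofsky and Mitchell; see \cite{Mitchell}.
The use of Mittag-Leffler conditions in this problem goes back to Emmanouil \cite{Emm10}.
The inequality $t\le g$ in Lemma~\ref{lem:local} is modelled on Bass's proof of his formula for injective dimension.

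By Theorem~\ref{thm:main}, if a commutative counterexample to the question of Gedrich and Gruenberg exists, it can be taken to be its own total ring of fractions.
It has $\silp\ge2$ and cardinality at least $\aleph_\omega$.
Whether such a ring exists is not decided here, even among local rings whose maximal ideal is nil but not T-nilpotent.

\end{document}
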